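# Identification and Spanning of Affine Jump-Diffusions Using European Options

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when European options reveal the entire risk-neutral law of an asset price and its latent factors. We start from a conditional log-characteristic function of returns that is linear in $d$ factors. Under a condition on the loadings alone, this property forces price and factors to form an affine Markov process, identifies its law nonparametrically, and makes every square-integrable claim a limit of trading strategies in puts. This holds for every $d$, although the jumps may fill $d+1$ dimensions and options have only two indices. For mean-reverting affine jump-diffusions, we show that the condition is sharp and is equivalent to an arithmetic property of the rates at which the loadings converge. It holds for almost every drift matrix. When it fails, we construct changes of the jump measure that no European option can detect. We also obtain a consistent nonparametric estimator from $d+1$ noisy option surfaces.

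*Keywords:* Options; Characteristic Function; Affine Jump-Diffusion; Nonparametric Identification; Market Completeness.
*JEL Classification:* C14; C58; G13.

## 1 Introduction

Modern option pricing models contain several latent factors, which may jump together with the price. They are usually taken from the affine jump-diffusion (AJD) class of Duffie, Pan and Singleton (2000) and estimated from European options. The estimates are then used to measure volatility jump risk and to price and hedge path-dependent claims.

It is not clear that the data support these uses. An option surface gives the distribution of the return over each horizon, but not the joint distribution of returns and factors. Boswijk, Laeven and Vladimirov (2022) build a linear state space model for the option-implied conditional characteristic function (CCF), and suggest that the CCF in principle carries all information about the price dynamics. Counting dimensions suggests otherwise. With $d$ factors, the jump measure lives on $\mathbb R^{1+d}$, whereas options are indexed by strike and maturity only.

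In this paper, we settle the question. We first assume only that the log-CCF is linear in $d$ factors, with no restriction on their dynamics. If the loadings satisfy no analytic relation, then price and factors must form an affine Markov process whose law is determined by the loadings (Theorem 1). Short-dated puts then span all square-integrable claims (Theorem 2).

Our main result, Theorem 3, is a dichotomy for mean-reverting AJDs. As maturity grows, the loadings converge at certain exponential rates, and the rational dependencies among these rates define a rank that is at most $d$. If the rank equals $d$, identification and spanning hold. Otherwise, an arbitrarily small additional jump component produces infinitely many equivalent pricing measures that agree on every European option at every date. For example, with two Ornstein–Uhlenbeck variance factors and a jump density bounded below on some open set, options identify the model exactly when the ratio of the mean-reversion speeds is irrational. In the identified case, least squares over a nonparametric class of AJDs consistently estimates the prices of path-dependent claims (Theorem 4).

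Inference from option panels is mostly parametric, as in Andersen, Fusari and Todorov (2015) and Feunou and Okou (2018). Nonparametric methods recover spot volatility (Todorov, 2019), the Lévy density of price jumps (Qin and Todorov, 2019), and volatility of volatility and leverage (Chong and Todorov, 2024). Boswijk, Laeven, Marijnen and Vladimirov (2026) show that principal components of the log-CCF extract the factors of an AJD. We go in the opposite direction, from the factor structure to the full law.

For bonds, Duffie and Kan (1996) show that affine yields force affine diffusion dynamics. Filipović (2001) treats one factor with jumps, and Bayraktar, Chen and Poor (2005) give consistency conditions for several. For options, the no-arbitrage restriction we start from appears in Kallsen and Krühner (2015) and in Richter and Teichmann (2017), who also study finite-dimensional realizations. Our notion of spanning is the approximate completeness of Björk, Kabanov and Runggaldier (1997). Davis and Obłój (2008) and Jacod and Protter (2010) study completion by options.

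That a thin set can determine an analytic function goes back to Osgood (1916). Its probabilistic form is the sharp Cramér–Wold theorem of Cuesta-Albertos, Fraiman and Ransford (2007), used for linear systems by Zeng, Waldherr, Ebenbauer and Allgöwer (2016). Our sufficient condition in terms of variance swaps adapts this idea. The main new step is the converse for nonlinear Riccati flows, which turns a local relation among the loadings into a jump measure.

Section 2 sets up the framework, and Section 3 states the identification and spanning results. Section 4 treats estimation, Section 5 classifies standard models, and Section 6 concludes. The Appendix contains the proofs.

## 2 Theoretical Framework

We first describe the factor structure without a model. We then recall the AJD class, and finally link the loadings to the dynamics.

### 2.1 Factor structure of the option-implied CCF

Fix a filtered space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb Q)$, where $\mathbb Q$ is risk-neutral, and write $\mathbb E_t$ for conditional expectation. The interest rate is zero. The futures price $F_t=e^{y_t}$ is a martingale, and $x_t$ is any adapted process in $\mathbb R^d$. Fix $\bar\tau>0$, which may be arbitrarily small.

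**Assumption 1.** For some $\epsilon_1>0$ and all $t\ge0$, $\tau\in[0,2\bar\tau]$ and $u\in(-\epsilon_1,\epsilon_1)$,
$$
\mathbb E_t\big[e^{u(y_{t+\tau}-y_t)}\big]=\exp\big(\alpha(u,\tau)+\beta(u,\tau)\cdot x_t\big).\tag{1}
$$
The loadings $\alpha,\beta$ are deterministic, jointly continuous, holomorphic in $|u|<\epsilon_1$, real for real $u$, and zero when $u=0$ or $\tau=0$.

The left-hand side of (1) is the price of an option portfolio (Carr and Madan, 2001), and imaginary $u$ gives the CCF. We call
$$
b(\tau):=\partial_u\beta(0,\tau)
$$
the *variance swap loadings*, because the log contract $-2\mathbb E_t[y_{t+\tau}-y_t]$ loads on $x_t$ through $-2b(\tau)$.

### 2.2 Affine jump-diffusions

An AJD with factors in $\mathbb R_+^d$ has local exponent $R_0+x\cdot R$, where $R=(R_1,\dots,R_d)'$ and
$$
\begin{aligned}
R_i(u,w)={}&\tfrac12\eta_i^2(u^2-u)+\rho_i\eta_i\sigma_iuw_i+\tfrac12\sigma_i^2w_i^2+\sum_{j=1}^dk_{ij}w_j\\
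&+\int\big(e^{u\xi+w\cdot z}-1-u(e^\xi-1)-w_iz_i\big)\,\nu_i(d\xi,dz).
\end{aligned}\tag{2}
$$
Here $w_0=z_0=0$, $|\rho_i|\le1$, and $k_{ij}\ge0$ for $j\ne i$. The measure $\nu_i$ on $\mathbb R\times\mathbb R_+^d$ governs joint jumps $(\xi,z)$ in $(y,x)$. It integrates $\xi^2+z_i^2+\sum_{j\ne i}z_j$ near the origin and has no parametric form.

**Assumption 3.**

(i) For some $\epsilon_0>0$, every $\nu_i$ integrates $e^{a\xi+\epsilon_0(z_1+\dots+z_d)}$ outside the unit ball, for all $a\in[-\epsilon_0,1+\epsilon_0]$.

(ii) The eigenvalues of $J(a):=\partial_wR(a,0)$ have negative real parts for $a=0$ and $a=1$.

Part (ii) is mean reversion under $\mathbb Q$ and under the measure with numéraire $F$. Assumption 2, which like Assumption 1 involves no model, follows in Section 2.3.

Under part (i), the process exists (Duffie, Filipović and Schachermayer, 2003). We take a deterministic initial state and the augmented natural filtration. By Keller-Ressel and Mayerhofer (2015), (1) holds with
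$$
\dot\beta=R(u,\beta),\qquad\dot\alpha=R_0(u,\beta),\qquad\alpha(u,0)=0,\quad\beta(u,0)=0,\tag{3}
$$
as long as the solution stays in the interior of the domain of (2). Thus $F$ is a martingale and Assumption 1 holds for every $\bar\tau$. Formula (1) also holds for all imaginary $u$, where $\Re\beta\le0$.

### 2.3 From loadings to dynamics

Return to Assumption 1. For $s\le\bar\tau$, let
$$
\Psi(u,w):=\log\mathbb E_t\big[e^{u(y_{t+s}-y_t)+w\cdot x_{t+s}}\big].
$$
Options expiring at $t+s$ reveal only $\Psi(u,0)$. Applying iterated expectations to (1) gives more: for $\tau\le\bar\tau$,
$$
\Psi\big(u,\beta(u,\tau)\big)=\alpha(u,s+\tau)-\alpha(u,\tau)+\beta(u,s+\tau)\cdot x_t.\tag{4}
$$
So $\Psi$ is known on the two-parameter surface $\Sigma:=\{(u,\beta(u,\tau))\}$. The next assumption says that this suffices.

**Assumption 2.** If $H$ is holomorphic near the origin of $\mathbb C^{1+d}$, and $H(u,\beta(u,\tau))=0$ for all $\tau\in[0,\bar\tau]$ and all small $u$, then $H$ vanishes near the origin.

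For $d=1$, this holds unless $\beta$ vanishes identically on these maturities. For any $d$, it holds if $b_1,\dots,b_d$ are algebraically independent functions on $[0,\bar\tau]$. Indeed, let $H_n$ be the lowest nonzero homogeneous part of $H$. The coefficient of $u^n$ in $H(u,\beta(u,\tau))$ is $H_n(1,b(\tau))$, which cannot vanish identically.

## 3 Identification and Spanning

We first give the consequences of Assumption 2 in an arbitrary market. We then determine exactly which mean-reverting AJDs satisfy it.

### 3.1 Model-free results

**Theorem 1.** *Suppose Assumption 1 holds.*

*(i) Under Assumption 2, $(y,x)$ is a time-homogeneous affine Markov process. That is, for $s\le\bar\tau$ and $(u,w)$ in a deterministic neighbourhood of the origin,*
$$
\mathbb E_t\big[e^{u(y_{t+s}-y_t)+w\cdot x_{t+s}}\big]=\exp\big(A_s(u,w)+B_s(u,w)\cdot x_t\big).\tag{5}
$$
*The functions $A_s,B_s$, and hence all transition laws, are determined by $(\alpha,\beta)$.*

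*(ii) Suppose instead that no nonzero polynomial of degree at most $N$ vanishes on $b([0,\bar\tau])$, where $N\ge1$. Then, for $s\le\bar\tau$, the conditional joint cumulants of $(y_{t+s}-y_t,x_{t+s})$ up to order $N$ are affine in $x_t$ and determined by $(\alpha,\beta)$.*

Neither the Markov property nor a semimartingale structure for $x$ is assumed. The recovery is explicit. If $\Psi_n$ is the homogeneous part of $\Psi$ of degree $n$, then (4) gives
$$
\Psi_n(1,b(\tau))=[u^n]\Big\{\alpha(u,s+\tau)-\alpha(u,\tau)+\beta(u,s+\tau)\cdot x_t-\sum_{k<n}\Psi_k(u,\beta(u,\tau))\Big\},\tag{6}
$$
where $[u^n]$ extracts a Taylor coefficient. Under (ii), and for $n\le N$, evaluating (6) at $\binom{n+d}{d}$ suitable values of $\tau$ gives a nonsingular linear system for the cumulants of order $n$.

Under (i), $d+1$ option surfaces determine the law among all $d$-factor markets. Suppose that a second market has loadings with $\tilde\alpha+\tilde\beta\cdot\tilde x^{(i)}=\alpha+\beta\cdot x^{(i)}$ for $i=0,\dots,d$, where the $x^{(i)}$ are affinely independent. The components of $\beta$ are linearly independent, so the $\tilde x^{(i)}$ are affinely independent too. After the affine change of factors that sends $\tilde x^{(i)}$ to $x^{(i)}$, both markets have the same loadings, and Theorem 1 applies.

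We turn to hedging. Let $\mathcal V_T$ be the closed subspace of $L^2(\mathbb Q)$ generated by the constants and the gains $\theta(P_{t+s}-P_t)$. Here $s\le\bar\tau$, $t+s\le T$, $\theta$ is bounded and $\mathcal F_t$-measurable, and $P$ is the price of a put expiring in $[t+s,t+s+\bar\tau]$.

**Theorem 2.** *Suppose Assumptions 1 and 2 hold and $\mathcal F_0$ is trivial.*

*(i) $\mathcal V_T$ contains every square-integrable claim on the path $(y_t,x_t)_{t\le T}$.*

*(ii) For $s\le\bar\tau$, every square-integrable claim $f(y_s,x_s)$ is an $L^2$ limit of finite portfolios of cash and puts, bought at time $0$ and sold at time $s$.*

Part (ii) covers options on the VIX, for instance.

### 3.2 The resonance dichotomy

Suppose a vector function has an expansion
$$
f(\tau)\sim\sum_\gamma p_\gamma(\tau)e^{-\gamma\tau},\qquad\tau\to\infty,\tag{7}
$$
with distinct complex $\gamma$ and nonzero vector polynomials $p_\gamma$. By this we mean that, for each real $c$, finitely many terms have $\Re\gamma\le c$, and their sum differs from $f$ by $o(e^{-c\tau})$. Such an expansion is unique.

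Define $\operatorname{rank}f$ as the dimension of the span of the exponents $\gamma$ over the rational numbers, plus one if some $p_\gamma$ is nonconstant. Lemma 3 shows that, under Assumption 3,
$$
r(u):=\operatorname{rank}\beta(u,\cdot),\qquad u\in(0,1),
$$
is well defined and at most $d$. It depends on $R$ but not on $R_0$.

**Theorem 3.** *Under Assumption 3, exactly one of the following holds.*

*(i) **Nonresonance:** $r(u)=d$ for all but countably many $u\in(0,1)$. Then Assumption 2 holds for every $\bar\tau$, so Theorems 1(i) and 2 apply.*

*(ii) **Resonance:** $r(u)<d$ for all $u\in(0,1)$. Then Assumption 2 fails. There is a nonzero real function $g$ on $\mathbb R\times\mathbb R_+^d$, of arbitrarily small $L^1$ norm, such that the AJD with $\nu_0+|g|$ in place of $\nu_0$ satisfies Assumption 3 and has the following properties.*

- *(a) For each constant $0<|\vartheta|\le\frac12$, the AJD with $\nu_0+|g|+\vartheta g$ has the same European option prices in every state, but a different transition law. If $b_1,\dots,b_d$ are linearly independent, the law of $F$ itself differs.*
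- *(b) For each predictable process $\vartheta_t$ bounded by $\frac12$ and vanishing after some fixed date, an equivalent measure adds $\vartheta_tg$ to the jump compensator and changes no European option price at any date.*
- *(c) For every $T>0$, some nonzero square-integrable claim on $(y_t,x_t)_{t\le T}$ is orthogonal to $\mathcal V_T$.*

For given $R$, identification for every $R_0$ and spanning for every $R_0$ are therefore both equivalent to $r(u)=d$ at a single $u$. The added jumps in (ii) cannot be omitted, because a resonant diffusion may be complete. By (b), a resonant linear log-CCF is compatible with dynamics that are neither affine nor Markov.

A simple sufficient condition involves only the conditional means.

**Corollary 1.** *Under Assumption 3(i), Assumption 2 holds if $b_1,\dots,b_d$ are linearly independent and the $d$ eigenvalues of $J(0)$ are rationally independent. If $\partial_uR(0,0)\ne0$, this is the case for Lebesgue-almost every drift matrix $(k_{ij})_{i,j\ge1}$, with all other parameters fixed.*

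The maturities may all be short, but finitely many fixed tenors do not suffice in general; see the remark in Appendix A.4.

## 4 Estimation Procedure

Let $p_t(\tau,m):=\mathbb E_t[(1-e^{y_{t+\tau}-y_t-m})^+]$ be the price of a put with log-moneyness $m$, divided by its strike. On a fixed set of dates $t=1,\dots,T$ we observe
$$
\widehat p_{t,j}=p_t(\tau_j,m_j)+\zeta_{t,j},\qquad j=1,\dots,n.
$$
All statements in this section are conditional on $x_1,\dots,x_T$.

Fix $\epsilon_0$ and $M$. Let $\Theta$ consist of all $d$-factor AJDs that satisfy Assumption 3(i) and have $|R_i|\le M$, $i=0,\dots,d$, on the polydisc of radius $\epsilon_0$ about the origin, together with $T$ states of norm at most $M$.

**Assumption 4.**

(i) The true model lies in $\Theta$ and satisfies Assumption 2. The states $x_1,\dots,x_T$ do not lie in an affine hyperplane.

(ii) The errors are independent across $j$, with mean zero and uniformly bounded variances.

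(iii) The design points $(\tau_j,m_j)\in[0,2\bar\tau]\times\mathbb R$ are deterministic. Their empirical distribution converges weakly to a probability measure with full support.

The estimator is any measurable choice in $\Theta$ that minimizes the mean squared pricing error up to $o(1)$.

**Theorem 4.** *Suppose Assumption 4 holds. For each date $t\le T$, any horizons $s_1,\dots,s_k$ and any bounded continuous $f$, the fitted price of $f(y_{t+s_1}-y_t,\dots,y_{t+s_k}-y_t)$ converges in probability to its true price as $n\to\infty$.*

Thus $T=d+1$ dates suffice, and the horizons may exceed all observed maturities.

## 5 Applications

Suppose first that each $R_j$ depends on $w$ only through $w_j$, and that $R_j(\cdot,0)\not\equiv0$. Then $\beta_j$ solves a scalar equation. It approaches its limit at some rate $\lambda_j(u)$, and the other exponents in its expansion are integer multiples of this rate, with constant coefficients. Hence $r(u)$ is the rational dimension of $\lambda_1(u),\dots,\lambda_d(u)$.

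### 5.1 Ornstein–Uhlenbeck factors

In the model of Barndorff-Nielsen and Shephard (2001), $R_j=\varpi-\kappa_jw_j$ with $\varpi=(u^2-u)/2$. Here $\lambda_j=\kappa_j$, so the model is nonresonant exactly when the $\kappa_j$ are rationally independent.

Let $d=2$ and $\kappa_2/\kappa_1=p/q$ in lowest terms, with $p>q$. Since $\varpi-\kappa_j\beta_j=\varpi e^{-\kappa_j\tau}$, the polynomial
$$
H(u,w)=(\varpi-\kappa_1w_1)^p-\varpi^{p-q}(\varpi-\kappa_2w_2)^q
$$
vanishes on $\Sigma$. So does the Laplace transform of $g=H(-\partial_\xi,-\partial_z)f$, for any smooth $f$ with compact support. If $\nu_0$ has a density bounded below on an open set, we can arrange $|g|\le\nu_0$. The proof of (a)–(c) then applies to the model itself.

By Theorem 1(ii), the joint cumulants of order below $p$ are still identified. If $\int f\ne0$, a jump moment of order $p$ is not.

### 5.2 Heston factors

Take Heston factors with $\sigma_j>0$, $|\rho_j|<1$ and $\kappa_j>\max(0,\rho_j\sigma_j)$, together with any state-independent jumps allowed by Assumption 3. Then
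$$
\lambda_j(u)=\sqrt{(\kappa_j-\rho_j\sigma_ju)^2+\sigma_j^2u(1-u)}.
$$
Resonance means that a nontrivial integer combination of these functions vanishes identically. This happens if $(\kappa_2,\sigma_2)=2(\kappa_1,\sigma_1)$ and $\rho_2=\rho_1$.

If the numbers $\sigma_j^2(1-\rho_j^2)/\kappa_j^2$ are distinct, the quadratics under the roots have simple zeros and no two are proportional. Their square roots are then linearly independent. The model is nonresonant, even if all mean-reversion speeds coincide.

### 5.3 Wishart factors

Wishart models have an $n\times n$ matrix factor, so $d=n(n+1)/2$. They lie outside Section 2.2, but the argument of Section 5.1 applies.

With state-independent jumps, $\beta$ solves a matrix Riccati equation with coefficients polynomial in $u$. It is therefore a rational function of the exponential of $\tau$ times a Hamiltonian matrix with eigenvalues $\pm\lambda_1,\dots,\pm\lambda_n$. Over the algebraic closure of $\mathbb C(u)$, its entries are rational in the $n$ functions $e^{\lambda_j\tau}$. If eigenvalues are repeated, they are rational in $\tau$ and at most $n-1$ such functions.

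For $n\ge2$ we have $d>n$, so a nonzero polynomial vanishes on $\Sigma$. Identification and spanning thus fail for *all* parameter values whenever the jump density is bounded below on an open set.

## 6 Conclusion

Absent resonance, European options identify an AJD with any number of factors and span all of its risks. A linear log-CCF then characterizes the affine class. Under resonance, some jump risks are invisible to all European options.

Our results concern the risk-neutral law, and they give no rates of convergence. Near a resonance, the linear systems (6) can be badly conditioned. The attainable precision of estimation and hedging remains open.

## Appendix A: Proofs

Throughout, $|\cdot|$ is the maximum norm, vector inequalities are componentwise, and $C$ is a constant that may change. For a multi-index $k$, $|k|$ is its degree.

### A.1 Preliminary results

**Lemma 1.** *Let $f_1,\dots,f_d$ be exponential polynomials such that $\mathbb C[f_1,\dots,f_d]$ is closed under differentiation. Then this algebra has transcendence degree $\operatorname{rank}f$.*

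*Proof.* Differential operators with constant coefficients can isolate each term of (7) and lower its degree. So the algebra contains $e^{-\gamma\tau}$ for every exponent that occurs. If some $p_\gamma$ is nonconstant, it also contains $\tau e^{-\gamma\tau}$. Its fraction field is therefore generated by these exponentials, together with $\tau$ in the second case. Distinct functions $\tau^me^{-\gamma\tau}$ are linearly independent. Hence $\tau$ and exponentials with rationally independent exponents are algebraically independent. ∎

Lemmas 2–5 use Assumption 3. For $d=1$, the convergence in Lemma 2 is studied by Keller-Ressel (2011).

**Lemma 2.** *There are $\epsilon,\delta\in(0,\frac12)$, $\kappa>0$ and a connected open set $\mathcal D\subset S\times\mathbb C^d$, where $S=\{-\epsilon<\Re u<1+\epsilon\}$, with the following properties.*

*(i) The flow $\psi(\tau,u,w)$ of $\dot w=R(u,w)$ exists on $\mathcal D$ for all $\tau\ge0$, is holomorphic in $(u,w)$, and leaves $\mathcal D$ invariant. On $\mathcal D$, $|R|\le C(1+|u|+|w|)^2$.*

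*(ii) There is a holomorphic equilibrium $w_*(u)$, and*
$$
|\psi(\tau,u,w)-w_*(u)|\le Ce^{-\kappa\tau}|w-w_*(u)|,\qquad|\beta(u,\tau)|\le C|R(u,0)|.
$$

*(iii) $\mathcal D$ contains the tube $\mathcal T:=S\times\{\max_j\Re w_j<\delta\}$ and all $(u,w)$ with $u\in S$ and $|w-w_*(u)|<2\delta$.*

*Proof.* The matrices $J(0)$ and $J(1)$ are stable and have nonnegative off-diagonal entries. So $J(0)p<0$ and $J(1)q<0$ for some positive vectors $p,q$. Following Kingman (1961), put $v_j=v_j(a):=p_j^{1-a}q_j^a$. By (2), each term of $\sum_jJ_{ij}(a)v_j/v_i$ is convex in $a$. Hence $J(a)v\le-2\kappa v$ on $[0,1]$, for some $\kappa>0$.

Convexity also gives $R(a,0)\le0$ on $[0,1]$. Choose first $\theta>0$ and then $\epsilon>0$ so small that, for $a\in[-\epsilon,1+\epsilon]$, the point $(a,\theta v)$ is interior to the domain of $R$ and
$$
\partial_wR(a,\theta v)\,v\le-\kappa v,\qquad R(a,0)<\tfrac12\kappa\theta v.
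$$
The entries of $\partial_wR$ are nondecreasing in real $w$. Therefore $R(a,\theta'v)<0$ for $\theta'\in\{\theta/2,\theta\}$.

Let $a=\Re u$ and $\mathcal D=\{(u,w):u\in S,\ \Re w<\theta v(a)\}$. The quadratic bound on $R$ follows from (2). If $\Re w\le\theta'v$ with equality in coordinate $i$, then
$$
\Re R_i(u,w)\le R_i(a,\Re w)\le R_i(a,\theta'v)<0.
$$
So both sets $\{\Re w<\theta'v\}$ are invariant. On $\mathcal D$, formula (2) also gives
$$
\Re\,\partial_{w_i}R_i(u,w)\le\partial_{w_i}R_i(a,\theta v),\qquad|\partial_{w_j}R_i(u,w)|\le\partial_{w_j}R_i(a,\theta v)\quad(j\ne i).
$$
Thus $\partial_wR$ has logarithmic norm at most $-\kappa$ for the norm $\max_j|w_j|/v_j$. Since the fibres of $\mathcal D$ are convex, distances between solutions decay at rate $\kappa$ in this norm, and so does the speed of each solution.

This gives global existence and (ii), with $w_*$ the locally uniform limit of $\beta(\cdot,\tau)$. Finally, $\Re w_*\le\theta v/2$, so (iii) holds for $\delta\le\frac\theta4\min_{a,j}v_j(a)$. ∎

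**Lemma 3.** *For $u\in(0,1)$, $\beta(u,\cdot)$ has an expansion (7) and $r(u)\le d$. The inequality is strict if and only if some nonzero holomorphic germ at $w_*(u)$ vanishes at $\beta(u,\tau)$ for all large $\tau$.*

*Proof.* By Lemma 2, the eigenvalues $-\lambda_j$ of $\partial_wR(u,w_*)$ have negative real parts. The Poincaré–Dulac theorem (Arnold, 1988, Chapter 5) then provides holomorphic coordinates $\chi$, centred at $w_*$, in which the vector field is polynomial. Its $j$th component contains only monomials $\chi^k$ with $k\cdot\lambda=\lambda_j$, and its linear part is triangular. Solving successively shows that, for large $\tau$, the orbit has coordinates $\chi_j(\tau)=\pi_j(\tau)e^{-\lambda_j\tau}$ with polynomials $\pi_j$.

For a germ $h=\sum h_k\chi^k$, let $h_\gamma$ be the polynomial that collects the terms with $k\cdot\lambda=\gamma$. Taylor's formula gives
$$
h(\chi(\tau))\sim\sum_\gamma h_\gamma(\pi(\tau))e^{-\gamma\tau}.
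$$
In particular, $\beta$ has an expansion. A holomorphic substitution produces only sums of existing exponents, and it preserves constancy of the coefficients. It therefore cannot raise the rank. Applying this in both directions gives $r(u)=\operatorname{rank}\chi$.

By Lemma 1, $r(u)\le d$, with strict inequality exactly when a nonzero polynomial in $\chi$ vanishes on the orbit. If a nonzero germ $h$ vanishes there, then so does each $h_\gamma$, by uniqueness of the expansion. ∎

Call a function on a subset of $\mathcal D$ *moderate* if $\log|H(u,w)|\le C(1+|u|)^C\log(2+|w|)$. The next lemma is the central step. It combines local relations, given separately for each $u$, into one global relation of controlled growth. Its first step is in the spirit of the eigenvector test of Hautus (1969).

**Lemma 4.** *If $r(u)<d$ for uncountably many $u\in(0,1)$, there is a moderate holomorphic $H\not\equiv0$ on $\mathcal D$ with $H(u,\beta(u,\tau))=0$ for all $u\in S$ and $\tau\ge0$.*

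*Proof.* Use the coordinate $z=(w-w_*(u))/\delta$, and let $\Phi_u$ be the time-$\Delta$ map of the flow in this coordinate. By Lemma 2, we can fix $\Delta$ so that $|\Phi_u(z)|\le|z|/4$ on $\mathcal D$.

Let $\mathcal H$ be the Hardy space of the unit polydisc, with orthonormal basis $z^k$, and put $\mathcal K_uf=f\circ\Phi_u$. Then
$$
\|\mathcal K_uz^k\|\le4^{-|k|}.\tag{A.1}
$$
So $\mathcal K_u$ is a bounded holomorphic family of trace-class operators. Since $\Phi_u(0)=0$, it induces a matrix $\mathcal K_u^{[N]}$ on Taylor polynomials of degree at most $N$. The determinant of this matrix is a power of
$$
\det\Phi_u'(0)=\exp\big(\Delta\operatorname{tr}\partial_wR(u,w_*(u))\big).\tag{A.2}
$$

*Step 1: an eigenfunction vanishes on the orbit.* Fix $u$ with $r(u)<d$ and a germ from Lemma 3. Choose $\tau_0$ so large that, for $\tau\ge\tau_0$, the orbit $\beta(u,\tau)$ lies in $|z|<\frac12$ and the germ vanishes on it. Let $I\subset\mathcal H$ be the closed subspace of functions vanishing on this part of the orbit. It is invariant under $\mathcal K_u$.

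Composing the germ with a high iterate of $\Phi_u$ gives a nonzero $f\in I$. Some Taylor polynomial of $f$ is nonzero, and each $\mathcal K_u^{[N]}$ is invertible. Hence $\|\mathcal K_u^nf\|$ decays at most geometrically. The compact operator $\mathcal K_u|_I$ thus has positive spectral radius, so it has an eigenvector. The eigenvalue is also an eigenvalue of $\mathcal K_u^{[N]}$ once $N$ reaches the order of vanishing of that eigenvector at $0$.

One value of $N$ works for an uncountable set $U\subset(0,1)$. Fix it. For all $u\in S$, write
$$
\frac{\det(\mathcal K_u^{[N]}-s)}{\det\mathcal K_u^{[N]}}=1-s\,Q_u(s),\qquad\mathcal A_u:=\mathcal K_uQ_u(\mathcal K_u),\qquad V_u:=\ker(1-\mathcal A_u).
$$
For $u\in U$, the space $V_u$ contains a nonzero function that vanishes on the orbit for large $\tau$.

*Step 2: a holomorphic basis of $V_u$.* By Lemma 2 and Cauchy's estimate, the trace in (A.2) is $O((1+|u|)^4)$. So $\|Q_u(\mathcal K_u)\|\le M_u:=\exp(C(1+|u|)^4)$. By (A.1), $\mathcal K_u$ is a uniformly bounded operator times $\operatorname{diag}(2^{-|k|})$. After enlarging $C$, the singular values of $\mathcal A_u$ are therefore at most the numbers $M_u2^{-|k|}$, arranged in decreasing order.

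Let $\ell$ be the minimum of $\dim V_u$ over $S$, attained at $u_0$. Since $1-\mathcal A_{u_0}$ has index zero, there is an operator $E$ of rank $\ell$ such that $1-\mathcal A_{u_0}+E$ is invertible. The holomorphic function $D(u)=\det(1-\mathcal A_u+E)$ has a discrete zero set. Off this set,
$$
V_u=(1-\mathcal A_u+E)^{-1}\operatorname{ran}E.
$$
The inclusion from left to right is immediate, and equality follows from the minimality of $\ell$. Given a basis $e_1,\dots,e_\ell$ of $\operatorname{ran}E$, the vectors $f_i(u)=D(u)(1-\mathcal A_u+E)^{-1}e_i$ thus form a basis of $V_u$ wherever $D(u)\ne0$.

For a trace-class operator $B$ with singular values $s_n(B)$ and $1+B$ invertible,
$$
\|\det(1+B)(1+B)^{-1}\|\le\prod_n(1+s_n(B))
$$
(Gohberg and Krein, 1969, Theorem V.5.1). Since $s_{n+\ell}(E-\mathcal A_u)\le s_n(\mathcal A_u)$, we obtain
$$
\log\|f_i(u)\|\le C\log M_u+\sum_k\log\big(1+M_u2^{-|k|}\big)\le C(\log M_u)^{d+1}.
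$$
The $f_i$ therefore extend holomorphically across the zeros of $D$, with $f_i(u)\in V_u$ and $\log\|f_i(u)\|\le C(1+|u|)^C$.

*Step 3: extension to $\mathcal D$.* For $(u,w)\in\mathcal D$, choose $n$ with $4^{-n}|z|<\frac12$ and set
$$
f_i(u,w):=\big[Q_u(\mathcal K_u)^nf_i(u)\big]\big(\Phi_u^n(z)\big).
$$
Because $\mathcal K_uQ_u(\mathcal K_u)f_i=f_i$, the value does not depend on $n$. It is holomorphic on $\mathcal D$ and agrees with $f_i(u)$ near $z=0$. We may take $n\le C\log(2+|z|)$, so it is moderate.

*Step 4: a determinant.* Let $m$ be the maximum, over $u\in S$, of the dimension spanned by the functions $\tau\mapsto f_i(u,\beta(u,\tau))$. For $u\in U$ with $D(u)\ne0$, these functions are linearly dependent, by Step 1 and analyticity in $\tau$. Every determinant $\det[f_i(u,\beta(u,\tau_l))]_{i,l\le\ell}$ thus vanishes on an uncountable set, and hence on $S$. So $m<\ell$.

After relabelling, choose $\tau_1,\dots,\tau_m$ with $\det[f_i(u,\beta(u,\tau_l))]_{i,l\le m}\not\equiv0$. An empty determinant equals one. Define
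$$
H(u,w):=\det\big[f_i(u,\beta(u,\tau_1)),\dots,f_i(u,\beta(u,\tau_m)),\,f_i(u,w)\big]_{i\le m+1}.
$$
This function is moderate, since $|\beta|\le C(1+|u|)^2$. It vanishes at $w=\beta(u,\tau)$ by the maximality of $m$. For $u$ outside a discrete set, it is a nontrivial combination of the linearly independent functions $f_i(u,\cdot)$. Hence $H\not\equiv0$. ∎

**Lemma 5.** *Let $\Gamma(u,w)=\exp\big(-\cos(u-\frac12)-\sum_j(1-w_j)^{1/2}\big)$. If $H$ is holomorphic and moderate on $\mathcal T$, then*
$$
\Gamma(u,w)H(u,w)=\int e^{u\xi+w\cdot z}g(\xi,z)\,d\xi\,dz\quad\text{on }\mathcal T.
$$
*Here $g$ is integrable and supported in $\mathbb R\times\mathbb R_+^d$, and $|g|$ satisfies Assumption 3(i) for some $\epsilon_0>0$.*

*Proof.* On $\mathcal T$, we have $\Re\cos(u-\frac12)\ge\frac12\cosh\Im u$ and $\Re(1-w_j)^{1/2}\ge|1-w_j|^{1/2}/\sqrt2$. Also, $\log|H|\le C(1+|u|)^{C}+\log^2(2+|w|)$. So $\Gamma H$ decays faster than any power of $1+|u|+|w|$, uniformly on $\mathcal T$.

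Define $g$ by Fourier–Laplace inversion along $(\Re u,\Re w)=(a,c)$. By Cauchy's theorem, $g$ does not depend on $(a,c)$. Moreover, $|g(\xi,z)|\le Ce^{-a\xi-c\cdot z}$ for all $a\in(-\epsilon,1+\epsilon)$ and $c_j<\delta$, with a single constant $C$. Letting $c_j\to-\infty$ shows that $g=0$ when $z_j<0$. The same bound gives the exponential moments. ∎

### A.2 Proof of Theorem 1

We first show that, for some deterministic $c>0$ and all $s\le\bar\tau$,
$$
\mathbb E_t\exp\big(c|y_{t+s}-y_t|+c|x_{t+s}|\big)<\infty\quad\text{a.s.}\tag{A.3}
$$
Fix $\tau\le\bar\tau$ and let $\Lambda(u)=\alpha(u,\tau)+\beta(u,\tau)\cdot x_{t+s}$. By (1) and Cauchy–Schwarz, $\Lambda(u)+\Lambda(-u)\ge0$. Hence $e^{|\Lambda(u)|}\le e^{\Lambda(u)}+e^{\Lambda(-u)}$. For $|u|<\epsilon_1/2$, Cauchy–Schwarz and (1) also give
$$
\mathbb E_te^{\Lambda(\pm u)}=\mathbb E_te^{\pm u(y_{t+s+\tau}-y_{t+s})}<\infty.
$$
Under either hypothesis of the theorem, these vectors $\beta(u,\tau)$ span $\mathbb R^d$. Choosing a basis among them and applying Hölder's inequality yields (A.3).

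Take a regular conditional law of $(y_{t+s}-y_t,x_{t+s})$. By (A.3), $\Psi$ is almost surely real-analytic on a deterministic ball $\mathcal N$ about the origin. By continuity, (4) holds almost surely for all small $u$ and all $\tau\le\bar\tau$ simultaneously.

For (i), let $\mathcal X$ be the set of $x\in\mathbb R^d$ for which (4), with $x$ in place of $x_t$, has a real-analytic solution $\Psi_x$ on $\mathcal N$. The solution is unique by Assumption 2. Affine combinations of solutions are again solutions. So $\mathcal X$ is an affine subspace, and $\Psi_x=A_s+B_s\cdot x$ on it, with $A_s,B_s$ constructed from the loadings alone. Since $x_t\in\mathcal X$ almost surely, (5) follows.

A moment generating function on $\mathcal N$ determines the law. The conditional law of $(y_{t+s}-y_t,x_{t+s})$ is therefore a function of $x_t$ that does not depend on $t$. This is the Markov property for $s\le\bar\tau$, and longer steps follow by composition.

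For (ii), the map $\Psi_n\mapsto\Psi_n(1,b(\cdot))$ is linear and injective for $n\le N$. The claim follows from (6) by induction on $n$. ∎

### A.3 Proof of Theorem 2

Let $Z\in L^2(\mathcal F_T)$ be orthogonal to $\mathcal V_T$. Fix $s\le\bar\tau$ and $t\le T-s$, and put $Y=\mathbb E_{t+s}Z-\mathbb E_tZ$. Let $A\in\mathcal F_t$ be any event on which $y_t$, $x_t$ and the expectation in (A.3) are bounded. Put prices are martingales, so
$$
0=\mathbb E[Z1_A(P_{t+s}-P_t)]=\mathbb E[1_AY(K-F_{t+s+\tau})^+]
$$
for all $K>0$ and $\tau\le\bar\tau$.

A finite signed measure on $(0,\infty)$ that annihilates all put payoffs is zero. Hence $\mathbb E[1_AYe^{uy_{t+s+\tau}}]=0$ for small $u$. Conditioning on $\mathcal F_{t+s}$ shows that
$$
H(u,w):=\mathbb E\big[1_AYe^{uy_{t+s}+w\cdot x_{t+s}}\big]
$$
vanishes at $(u,\beta(u,\tau))$. By (A.3) and Cauchy–Schwarz, $H$ is holomorphic near the origin, so Assumption 2 gives $H=0$. Write $X=(y,x)$. Uniqueness of Laplace transforms now yields
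$$
\mathbb E_t[Yf(X_{t+s})]=0\quad\text{for all bounded measurable }f.\tag{A.4}
$$

Take $0=t_0<\dots<t_n=T$ with mesh at most $\bar\tau$, and let $\Xi=\prod_if_i(X_{t_i})$ with bounded $f_i$. Since $\mathbb E Z=0$, we have $Z=\sum_iY_i$ with $Y_i=\mathbb E_{t_i}Z-\mathbb E_{t_{i-1}}Z$. By Theorem 1, $\mathbb E_{t_i}\Xi$ is an $\mathcal F_{t_{i-1}}$-measurable factor times a bounded function of $X_{t_i}$. So (A.4) gives $\mathbb E[Y_i\Xi]=0$ for each $i$, and $\mathbb E[Z\Xi]=0$. Such products span a dense subspace of the claims in (i), which proves (i).

For (ii), put prices at time $s$ are functions of $X_s$. Let $Z=f(X_s)$ be orthogonal to these prices and to the constants. The derivation of (A.4) with $t=0$ gives $Z=0$. ∎

### A.4 Proof of Theorem 3

*The dichotomy.* Suppose Assumption 2 fails, with a relation $H$ on a polydisc. For small $u>0$, Lemma 2(ii) keeps the whole orbit and its limit inside that polydisc. By analyticity, $H(u,\beta(u,\tau))=0$ for all $\tau$. Also, $H(u,\cdot)\not\equiv0$ outside a discrete set of $u$. So Lemma 3 gives $r(u)<d$ for uncountably many $u$.

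Conversely, suppose $r(u)<d$ for uncountably many $u$. The function $H$ of Lemma 4 violates Assumption 2. For any $u_0\in(0,1)$, write $H=(u-u_0)^k\tilde H$ near $(u_0,w_*(u_0))$, with $\tilde H(u_0,\cdot)\not\equiv0$. By continuity, $\tilde H(u_0,\beta(u_0,\tau))=0$ for large $\tau$. Lemma 3 gives $r(u_0)<d$. This proves the dichotomy and case (i).

*The function $g$.* In the resonant case, apply Lemma 5 to the function $H$ of Lemma 4. Since $\beta(\bar u,\tau)=\overline{\beta(u,\tau)}$, the transforms of $\Re g$ and $\Im g$ also vanish on $\Sigma\cap\mathcal T$. Replace $g$ by a small multiple of one of these that is nonzero, and call its transform $G$. Then
$$
G(u,0)=0\ \text{ on }S,\qquad G(u,\beta(u,\tau))=0\ \text{ for imaginary }u.\tag{A.5}
$$

*Part (a).* By (2) and (A.5), adding $\vartheta g$ to the jump measure adds $\vartheta G\not\equiv0$ to $R_0$. This changes the transition law. By (3) and (A.5), it leaves the CCF unchanged.

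By iterated conditioning, the joint cumulant generating function of returns over consecutive intervals of total length $s$, at small arguments and initial state $x$, is
$$
\int_0^s(R_0+x\cdot R)\big(u(\tau),w(\tau)\big)\,d\tau,\qquad\dot w=R(u(\tau),w),\quad w(0)=0.\tag{A.6}
$$
Here the step function $u(\cdot)$ lists the arguments in reverse time order.

Suppose both models give $F$ the same law. Then $\int_0^sG(u(\tau),w(\tau))\,d\tau=0$ for all small step functions. Appending a step and differentiating in its length gives $G(u,w(s))=0$ for every small $u$.

At $u(\cdot)=0$, the derivatives of $w(s)$ with respect to the step values are increments of $b$. If the components of $b$ are linearly independent, these increments span $\mathbb R^d$ for a suitable partition. Then $w(s)$ fills a neighbourhood of the origin, and $G\equiv0$. This is a contradiction.

*Part (b).* Let $\mu$ be the jump measure of $(y,x)$. Its compensator is $\bar\nu_t\,dt$, with $\bar\nu_t=\nu_0+|g|+\sum_ix_{i,t-}\nu_i$. The density $q_t$ of $g$ with respect to $\bar\nu_t$ has a predictable version with $|q_t|\le1$. Put
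$$
L=\int\vartheta_tq_t\,(d\mu-d\bar\nu_t\,dt).
$$
Its jumps are at least $-\frac12$, and $d\langle L\rangle_t\le\|g\|_1dt$. So the stochastic exponential $\mathcal E(L)$ is a positive square-integrable martingale. By Girsanov's theorem, it defines an equivalent measure with compensator $(\bar\nu_t+\vartheta_tg)\,dt$.

For imaginary $u$ and any expiry $T'$, consider the bounded martingale $W_t=\mathbb E_te^{uy_{T'}}$. By (1) and (A.5),
$$
d\langle L,W\rangle_t=\vartheta_tW_{t-}\big(G(u,\beta(u,T'-t))-G(0,0)\big)\,dt=0.
$$
So $W$ remains a martingale under the new measure. The conditional law of $F_{T'}$ given $\mathcal F_t$ is therefore unchanged.

*Part (c).* Take $\vartheta_t=\frac12$ up to time $T$. Put prices are martingales under both measures, so the nonzero claim $\mathcal E(L)_T-1$ is orthogonal to $\mathcal V_T$. ∎

**Remark.** Under Assumption 3, with or without resonance, finitely many tenors $\tau_1,\dots,\tau_k$ do not identify $\nu_0$ in general. Put
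$$
\tilde G=\Gamma\,w_1\prod_l\big(w_1-\beta_1(u,\tau_l)\big),\qquad G=R\cdot\partial_w\tilde G.
$$
By Lemma 5, $G$ is the transform of a real function $g$, and $G(0,0)=G(1,0)=0$. We have $G\not\equiv0$, since otherwise $\tilde G(0,\cdot)$ would be constant along orbits and so vanish near the origin. Adding $\vartheta g$ to $\nu_0+|g|$ changes $\alpha(u,\tau_l)$ by $\vartheta[\tilde G(u,\beta(u,\tau_l))-\tilde G(u,0)]=0$.

### A.5 Proof of Corollary 1

Write $J=J(0)$ and $c=\partial_uR(0,0)$. By (3), $\dot b=c+Jb$, so Lemma 1 applies to $b$. Rationally independent eigenvalues are distinct and nonzero. If the components of $b$ are linearly independent, all $d$ eigenvalues occur in its expansion. So $\operatorname{rank}b=d$, the components are algebraically independent, and Assumption 2 follows as in Section 2.3.

Linear independence fails only when $\det(c,Jc,\dots,J^{d-1}c)=0$. Rational independence of the eigenvalues $\lambda_j$ fails only when $\prod_\pi\sum_jn_j\lambda_{\pi(j)}=0$ for some nonzero $n\in\mathbb Z^d$, where $\pi$ runs over all permutations. For $c\ne0$, these are countably many nontrivial polynomial equations in $J$. Since $J$ is a translate of $(k_{ij})$, the exceptional set is null. ∎

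### A.6 Proof of Theorem 4

*Compactness.* By Montel's theorem, every sequence in $\Theta$ has a subsequence along which the exponents and states converge to some $(\tilde R_0,\tilde R,\tilde x_t)$. By Cauchy's estimate and Gronwall's inequality, the solutions of (3) then converge uniformly for small $u$ and $\tau\le2\bar\tau$. So the return distributions converge weakly along any convergent sequence of maturities. Put payoffs are bounded and Lipschitz in $m$, so the price surfaces converge locally uniformly.

*Fit.* For each $\eta>0$, it follows that finitely many surfaces approximate all of $\Theta$ within $\eta$ in the empirical $L^2$ norm, for all large $n$. The inequalities of Chebyshev and Cauchy–Schwarz then give
$$
\sup_{\theta\in\Theta}\Big|\frac1n\sum_{t,j}\zeta_{t,j}\,(p^\theta_t-p_t)(\tau_j,m_j)\Big|\to0\quad\text{in probability}.
$$
Comparing the criterion at the estimator and at the truth shows that the empirical $L^2$ distance between fitted and true surfaces tends to zero in probability.

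Every subsequence has a further subsequence along which this distance tends to zero almost surely. Fix such a sample point and any limit $(\tilde R_0,\tilde R,\tilde x_t)$ of the estimates. By Assumption 4(iii), the limiting surfaces equal the true ones. So the limiting loadings satisfy
$$
\tilde\alpha+\tilde\beta\cdot\tilde x_t=\alpha+\beta\cdot x_t,\qquad t=1,\dots,T.\tag{A.7}
$$

*Identification of the limit.* Taking differences over $t$ and using Assumption 4(i) gives $\tilde\beta'\tilde{\mathbf X}=\beta'\mathbf X$ for $d\times d$ matrices $\tilde{\mathbf X}$ and $\mathbf X$, with $\mathbf X$ invertible. The components of $\beta$ are linearly independent, so $\tilde\beta=\mathbf L\beta$ for an invertible matrix $\mathbf L$. Differentiating this identity and (A.7) in $\tau$ shows that
$$
\tilde R(u,\mathbf Lw)=\mathbf LR(u,w),\qquad(\tilde R_0+\tilde x_t\cdot\tilde R)(u,\mathbf Lw)=(R_0+x_t\cdot R)(u,w)
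$$
at $w=\beta(u,\tau)$. By Assumption 2, both identities hold near the origin.

Hence (A.6) has the same value for the limit as for the true model, for any horizons and all sufficiently small arguments. The fitted joint moment generating functions therefore converge to the true one near the origin. This implies weak convergence of the joint laws and proves the theorem. ∎
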